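\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dx}{\,{\rm d}x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Weighted inductive limits and their duals]{A direct approach to weighted inductive limits of ultradifferentiable functions and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Debrouwere and Vindas on the ultrabornologicity of the duals of weighted $(LF)$-spaces of ultradifferentiable functions. The completeness criterion and the description of the duals by convolution averages, on which that theorem rests, are proved as well. The argument uses neither the Fourier transform nor sequence space representations, and it gives the necessity of the conditions $(DN)$ and $(\Omega)$ also for quasianalytic classes with a doubling associated function.
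\end{abstract}
\maketitle

\section{Introduction}

Grothendieck \cite{Gro} proved that the space $\mathcal{O}_C$ is complete and that the convolutor space $\mathcal{O}'_C$ is ultrabornological. Other proofs and weighted versions can be found in \cite{LW,DV2,KO}; see also \cite{AM}. For ultradifferentiable functions the answer depends on the weights. Debrouwere and Vindas \cite{DV} studied this question for two classes of weighted $(LF)$-spaces $E$, one of Roumieu type and one of Beurling type. They described $E'$ by means of convolution averages, which gives it a natural topology. Their main theorem says that $E'$ is then a $(PLS)$-space with strong dual $E$, and that it is ultrabornological exactly when $E$ is complete. A condition of type $(DN)$ or $(\Omega)$ on the weights is sufficient for this, and it is necessary for strongly non-quasianalytic classes.

The proof in \cite{DV} has two parts. Completeness is studied through a theorem of Albanese on Fr\'echet-valued continuous functions, the Meise--Taylor sequence space representations, and Vogt's splitting conditions. The duals are studied through the short-time Fourier transform, Nachbin families, and a projective description of Roumieu spaces. Our aim is to prove the same theorem, Theorem \ref{main} below, without these tools. No result of \cite{DV} is used. We rely only on the general facts about locally convex spaces listed in Subsection \ref{sub-LF} and on the Denjoy--Carleman theorem.

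The sufficiency of $(DN)$ and $(\Omega)$ follows from the logarithmic convexity of the defining norms in their two parameters. Convexity in the weight alone is used in \cite{DV2} for smooth functions. For the necessity we test one inequality on modulated translates of a window. We take the window to be an autocorrelation, so that there is no cancellation in Leibniz' formula and the required lower bound can be read off at a single point. Time-frequency methods were applied to the analogous problem for multiplier spaces, including quasianalytic ones, by Debrouwere and Neyt \cite{DN1,DN2}. The optimization that ends this step is familiar from Vogt's work \cite{Vogt87}.

For the duals we use the continuous partition of unity $\varphi=\int\varphi\,\psi(\cdot-x)\dx$. This device is not new. Soloviev \cite[Sect.~4]{Sol} uses it to extend convolutors of the classical spaces of type $S$ and to compare topologies on them, and his is the closest earlier work to Subsection \ref{sub-loc}. Here we apply it to arbitrary admissible weight systems. We replace the projective description by the fact that $(DFS)$-spaces are bornological. The main theorem then follows from the Mackey--Arens theorem and a theorem of Schwartz on strong duals.

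Section \ref{sec-prel} fixes notation and contains the basic estimates. Section \ref{sec-compl} treats completeness and recovers \cite[Thms.~3.6, 3.7]{DV}. Section \ref{sec-dual} treats the duals and recovers \cite[Thms.~4.19, 4.20, 4.24, 4.25]{DV} and the main result \cite[Thms.~4.28, 4.29]{DV}, numbered as in the preprint. In the main theorem, condition $(M.3)$ is weakened to a doubling condition, and the hypothesis $p!\prec M_pA_p$ of \cite{DV} is not needed.

\section{Preliminaries}\label{sec-prel}

The indices $j,k,m,n,K,L,N$ are positive integers unless stated otherwise, and constants $C$ may change from line to line. We write $\langle x\rangle=1+|x|$, $T_x\varphi=\varphi(\cdot-x)$ and $\check\varphi=\varphi(-\,\cdot)$. All function spaces are over $\R^d$.

\subsection{Facts about $(LF)$-spaces}\label{sub-LF}
Let $E=\varinjlim E_n$ be a Hausdorff inductive limit of Fr\'echet spaces, called its \emph{steps}, and let $(p_{n,N})_N$ be an increasing fundamental sequence of seminorms on $E_n$. A set is \emph{step-bounded} if it is a bounded subset of some $E_n$. The topology on $E'$ of uniform convergence on these sets is denoted by $bs$. The space $E$ is
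\begin{itemize}
\item \emph{regular} if all its bounded sets are step-bounded;
\item \emph{boundedly retractive} if each bounded set lies in a step that induces on it the same topology as $E$;
\item \emph{boundedly stable} if on each step-bounded set all sufficiently late steps induce the same topology.
\end{itemize}
It satisfies $(wQ)$ if
\[
\forall n\ \exists m>n\ \exists N\ \forall k>m\ \forall L\ \exists K,C:\quad p_{m,L}\le C(p_{n,N}+p_{k,K})\ \text{ on }E_n .
\]

\begin{theorem}[{\cite[Thm.~6.4, Cor.~6.5]{Wen}, \cite[Thm.~4.7]{Vogt92}}]\label{LF}
For every $(LF)$-space,
\[
\text{boundedly retractive}\Rightarrow\text{complete}\Rightarrow\text{regular}\Rightarrow(wQ).
\]
For a boundedly stable $(LF)$-space the four properties are equivalent.
\end{theorem}

We also use the following textbook facts; see \cite[Chaps.~23--25]{MV} and \cite[Chap.~3]{Hor}. An $(LF)$-space is barrelled and bornological, and the closed graph theorem holds between such spaces. Countable projective and inductive limits of Banach spaces with compact linking maps are called $(FS)$- and $(DFS)$-spaces, respectively. Bounded sets of an $(FS)$-space are relatively compact, its strong dual is a $(DFS)$-space, and $(DFS)$-spaces are regular. A countable inductive limit of $(FS)$-spaces is a Schwartz space, and the strong dual of a complete Schwartz space is ultrabornological. A \emph{$(PLS)$-space} is a countable projective limit of $(DFS)$-spaces.

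\subsection{Weight sequences and weight systems}
A \emph{weight sequence} is a positive sequence $(M_p)_{p\ge0}$ with $m_p=M_p/M_{p-1}\to\infty$. Without loss of generality $M_0=1$. We put $M_\alpha=M_{|\alpha|}$ and consider the conditions
\begin{itemize}
\item[$(M.1)$] $(m_p)$ is increasing;
\item[$(M.2)$] $M_{p+q}\le C_0H^{p+q}M_pM_q$ for some $C_0,H\ge1$;
\item[$(M.3)$] $\sum_{p\ge q}1/m_p\le Cq/m_q$ for some $C$ and all $q\ge1$.
\end{itemize}
The associated function $M(t)=\sup_p\log(t^p/M_p)$, $t\ge 0$, is continuous and increasing, vanishes at $0$, and grows faster than any multiple of $\log t$. We set $M(x)=M(|x|)$ for $x\in\R^d$, so that $M(x+y)\le M(2x)+M(2y)$. Taking $p=q$ in $(M.2)$ gives
\begin{equation}\label{M2}
2M(t)\le M(Ht)+\log C_0 .
\end{equation}

We call $M$ \emph{doubling} if $M(2t)=O(M(t))$ as $t\to\infty$. Under $(M.1)$ and $(M.2)$ this is the condition $(M.2)^*$ of \cite{DV}; see \cite[Prop.~13]{BMM}. It is well known that $(M.1)$ and $(M.3)$ imply doubling. Indeed, they give $(Q-1)p/m_{Qp}\le Cp/m_p$ for all integers $Q$, so $2m_p\le m_{Qp}$ for some $Q$. Since $M(t)=\sum_{p\ge1}\log^+(t/m_p)$, grouping the terms in blocks of length $Q$ yields $M(2t)\le Q\log^+(2t/m_1)+QM(t)$. The sequences $p!^\sigma$ with $0<\sigma\le1$ have doubling associated functions but violate $(M.3)$.

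A \emph{weight} is a positive continuous function on $\R^d$. Throughout, $\W=(w_N)$ is an increasing and $\V=(v_n)$ a decreasing sequence of weights, and $\U$ stands for either of these \emph{weight systems}. Let $A_p$ be a second weight sequence, with associated function $A$. We consider three inequalities between weights $v$ and $w$:
\begin{align}
v(x+t)&\le Cw(x), && x\in\R^d,\ t\in[-1,1]^d,\label{loc}\\
v(x+t)&\le Cw(x)e^{A(\lambda t)}, && x,t\in\R^d,\label{adm}\\
\langle x\rangle^{d+1}v(x)&\le Cw(x), && x\in\R^d.\label{dec}
\end{align}
We say that $\W$ satisfies one of them if for each $N$ it holds for $(v,w)=(w_N,w_L)$ with some $L\ge N$. We say that $\V$ satisfies it if for each $n$ it holds for $(v,w)=(v_m,v_n)$ with some $m\ge n$. A system is \emph{$(A_p)$-admissible} if it satisfies \eqref{adm} with $\lambda>0$ allowed to depend on $N$ or $n$. It is \emph{$\{A_p\}$-admissible} if it satisfies \eqref{adm} for every $\lambda>0$. All these properties pass to the system $\U^\circ$ of reciprocal weights; for \eqref{adm}, replace $(x,t)$ by $(x+t,-t)$.

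The system $\V$ satisfies $(\Omega)$ if
\[
\forall n\ \exists m>n\ \forall k>m\ \exists\theta\in(0,1)\ \exists C:\quad v_m\le Cv_n^{1-\theta}v_k^{\theta}.
\]
It is \emph{regularly decreasing} if for each $n$ there is $m\ge n$ such that every $v_k/v_n$, $k>m$, is bounded away from zero on each set on which $v_m/v_n$ is. Clearly $(\Omega)$ implies this. So does \eqref{dec}, because the sets in question are then bounded.

The system $\W$ satisfies $(DN)$ if, for some $N$ and for $\theta=1/2$,
\begin{equation}\label{DN}
\forall L\ \exists K\ge N\ \exists C:\quad w_L/w_N\le C(w_K/w_N)^\theta .
\end{equation}
If \eqref{DN} holds for one $\theta\in(0,1)$, then it holds for all of them with the same $N$. Indeed, iteration replaces $\theta$ by $\theta^j$, and the exponent may be increased since $w_K\ge w_N$.

\subsection{Gelfand--Shilov spaces}
For $h>0$ and a weight $w$, let $\B^h_w$ be the Banach space of smooth functions with
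\[
\|\varphi\|_{h,w}=\sup_{\alpha,x}\frac{h^{|\alpha|}|\partial^\alpha\varphi(x)|\,w(x)}{M_\alpha}<\infty .
\]
Under $(M.1)$ we have $M_pM_q\le M_{p+q}$, so Leibniz' rule gives
\begin{equation}\label{prod}
\|\varphi\chi\|_{h,vw}\le\|\varphi\|_{2h,v}\|\chi\|_{2h,w}.
\end{equation}
Write $|\varphi|_{h,\lambda}=\|\varphi\|_{h,e^{A(\lambda\cdot)}}$. The Gelfand--Shilov spaces are
\[
\Sc^{(M_p)}_{(A_p)}=\varprojlim_{h\to\infty}\B^h_{e^{A(h\cdot)}},\qquad
\Sc^{\{M_p\}}_{\{A_p\}}=\varinjlim_{h\to0^+}\B^h_{e^{A(h\cdot)}} .
\]
Whenever they occur, we assume that
\begin{equation}\label{G}
M_p\text{ and }A_p\text{ satisfy }(M.1)\text{ and }(M.2),\qquad \Sc^{(M_p)}_{(A_p)}\ne\{0\},
\end{equation}
and we use the same constants $C_0,H$ for both sequences.

\begin{lemma}\label{basic}
Assume \eqref{G}, and let $v,w,\lambda$ satisfy \eqref{adm}. There is $C$ such that, for all $h,\mu>0$, all $\alpha$ and $x$, and all smooth $\varphi,\chi$,
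\begin{align}
\|T_x\partial^\alpha\chi\|_{h,v}&\le Cw(x)h^{-|\alpha|}M_\alpha\,|\chi|_{Hh,\lambda},\label{transl}\\
v(x)\,|\chi T_{-x}\varphi|_{h,\mu}&\le C\|\varphi\|_{2h,w}\,|\chi|_{2h,H(\lambda+\mu)} .\label{cut}
\end{align}
If $|\chi|_{Hh,\lambda}<\infty$, then $x\mapsto T_x\chi$ is a smooth map into $\B^h_v$, and its derivatives are the pointwise ones.
\end{lemma}

\begin{proof}
By \eqref{adm},
\[
v(x+t)|\partial^{\alpha+\beta}\chi(t)|\le Cw(x)|\chi|_{Hh,\lambda}(Hh)^{-|\alpha+\beta|}M_{\alpha+\beta},
\]
and $(M.2)$ gives \eqref{transl}. Hence each pointwise derivative of $x\mapsto T_x\chi$ is locally bounded in $\B^h_v$, and smoothness follows from Taylor's formula. Next, \eqref{adm} at the point $(x+t,-t)$ and \eqref{M2} for $A$ give
\[
v(x)e^{A(\mu t)}\le Cw(x+t)e^{A(H(\lambda+\mu)t)} .
\]
Now \eqref{cut} follows from \eqref{prod}.
\end{proof}

\section{The spaces $\B^*_\W$ and $\B^*_\V$ and their completeness}\label{sec-compl}

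The spaces introduced in \cite{DV} are
\begin{align*}
\B^{(M_p)}_\W&=\varprojlim_N\B^N_{w_N}, & \B^{\{M_p\}}_\W&=\varinjlim_n\varprojlim_N\B^{1/n}_{w_N},\\
\B^{(M_p)}_\V&=\varinjlim_n\varprojlim_N\B^{N}_{v_n}, & \B^{\{M_p\}}_\V&=\varinjlim_n\B^{1/n}_{v_n}.
\end{align*}
The symbol $*$ stands for $(M_p)$, the Beurling case, or $\{M_p\}$, the Roumieu case. We regard the Fr\'echet space $\B^{(M_p)}_\W$ as its own only step. The first lemma is \cite[Props.~3.4, 3.5]{DV}; we include its proof.

\begin{lemma}\label{FS}
Let $\W$ and $\V$ satisfy \eqref{dec}. Then $\B^{(M_p)}_\W$ is an $(FS)$-space and $\B^{\{M_p\}}_\V$ is a $(DFS)$-space. For each step $E_n$ of $\B^{\{M_p\}}_\W$ or $\B^{(M_p)}_\V$ there are an $(FS)$-space $Y$ and $m>n$ with continuous inclusions $E_n\subset Y\subset E_m$.
\end{lemma}

\begin{proof}
If $h'<h$ and $v/w$ vanishes at infinity, then $\B^h_w\to\B^{h'}_v$ is compact. Indeed, a bounded sequence has a subsequence converging in $C^\infty$, and $(h'/h)^{|\alpha|}v(x)/w(x)$ vanishes at infinity as a function of $(\alpha,x)$. This gives the first assertion. For the second, take for $Y$ the projective limit of the spaces $\B^h_{w_N}$ over $h<1/n$ and all $N$ in the Roumieu case. In the Beurling case choose $m$ such that $v_m/v_n$ vanishes at infinity, and take the projective limit of the spaces $\B^h_{v_n^{1-\theta}v_m^\theta}$ over $h>0$ and $0<\theta<1$.
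\end{proof}

The sufficiency part of the completeness theorem rests on an inequality that is immediate from the definition of the norms. If $0<\theta<1$, $h\le h_0^{1-\theta}h_1^\theta$ and $u\le Cu_0^{1-\theta}u_1^\theta$, then
\begin{equation}\label{interp}
\|\varphi\|_{h,u}\le C\|\varphi\|_{h_0,u_0}^{1-\theta}\|\varphi\|_{h_1,u_1}^{\theta}\le C\big(\|\varphi\|_{h_0,u_0}+\|\varphi\|_{h_1,u_1}\big).
\end{equation}
For the necessity part we assume one of the following:
\begin{itemize}
\item[(H1)] $M_p$ satisfies $(M.1)$, $(M.2)$, $(M.3)$, and $\U$ satisfies \eqref{loc};
\item[(H2)] \eqref{G} holds, $M$ is doubling, and $\U$ is $(A_p)$-admissible.
\end{itemize}
We call a pair of weights $(v,w)$ \emph{linked} if it satisfies \eqref{loc} in case (H1), or \eqref{adm} for some $\lambda$ in case (H2).

\begin{lemma}\label{test}
Under {\rm(H1)} or {\rm(H2)} there are smooth functions $\varphi_{x,s}$, $x\in\R^d$, $s\ge0$, such that for all $h>0$, all weights $u$ and all linked pairs $(v,w)$,
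\[
\|\varphi_{x,s}\|_{h,u}\ge u(x)e^{M(hs)},\qquad \|\varphi_{x,s}\|_{h,v}\le Cw(x)e^{M(2hs)},
\]
with $C$ independent of $x$ and $s$.
\end{lemma}

\begin{proof}
Choose a real function $\eta$ with $\int\eta^2=1$ as follows. Under (H1), let $\eta$ be supported in $[-\frac12,\frac12]^d$ with $\|\eta\|_{h,1}<\infty$ for all $h$; it exists by the Denjoy--Carleman theorem \cite[\S4]{Kom}. Under (H2), let $\eta\in\Sc^{(M_p)}_{(A_p)}$. Put
\[
\gamma=\eta*\check\eta,\qquad \varphi_{x,s}(t)=e^{is(t_1-x_1)}\gamma(t-x).
\]
In the first case $\gamma$ is supported in $[-1,1]^d$ and all $\|\gamma\|_{h,1}$ are finite. In the second, $\gamma\in\Sc^{(M_p)}_{(A_p)}$ because $A(x+y)\le A(2x)+A(2y)$. In both cases $\|T_x\gamma\|_{2h,v}\le Cw(x)$. Since $\|e^{ist_1}\|_{2h,1}=e^{M(2hs)}$, the upper bound follows from \eqref{prod}.

Integration by parts gives $\partial_1^j\gamma(0)=\int\eta\,\partial_1^j\eta=i^jb_j$ for $j\ge0$, where $b_j=0$ for odd $j$ and $b_j=\int(\partial_1^{j/2}\eta)^2$ for even $j$. Therefore
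\[
|\partial_1^p\varphi_{x,s}(x)|=\sum_{j=0}^p\binom pj s^{p-j}b_j\ge s^p
\]
for all $p\ge0$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{opt}
Let $M_p$ satisfy $(M.2)$, let $M$ be doubling, and let $h_0,h,h_1>0$ with $Hh_0\le h$. Suppose that $u,u_0,u_1$ are weights with $u_0\ge u_1$ and
\[
u\,e^{M(hs)}\le C\big(u_0e^{M(h_0s)}+u_1e^{M(h_1s)}\big),\qquad s\ge0 .
\]
Then $u\le C'u_0^{1-\theta}u_1^\theta$, where $\theta\in(0,1)$ depends only on $M$ and $h_1/h$.
\end{lemma}

\begin{proof}
The quantity $r=e^{M(hs)}$ takes all values in $[1,\infty)$. By \eqref{M2}, $e^{M(h_0s)}\le Cr^{1/2}$. By doubling, $e^{M(h_1s)}\le Cr^a$ for some $a\ge2$ depending only on $M$ and $h_1/h$. Thus $u\le C(u_0r^{-1/2}+u_1r^{a-1})$ for all $r\ge1$. At each point choose $r^{a-1/2}=u_0/u_1$. This gives the claim with $\theta=1/(2a-1)$.
\end{proof}

\begin{theorem}\label{complete}
Let $M_p$ be any weight sequence, and let $E=\B^{\{M_p\}}_\W$ or $E=\B^{(M_p)}_\V$. Among the statements
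\begin{itemize}
\item[(i)] $\W$ satisfies $(DN)$, respectively $\V$ satisfies $(\Omega)$,
\item[(ii)] $E$ is boundedly retractive,
\item[(iii)] $E$ is complete,
\item[(iv)] $E$ is regular,
\item[(v)] $E$ satisfies $(wQ)$,
\end{itemize}
each implies the next. Statements {\rm(ii)--(v)} are equivalent for every $\W$ and for every regularly decreasing $\V$. Under {\rm(H1)} or {\rm(H2)}, all five are equivalent.
\end{theorem}

\begin{proof}
The norms of the steps are $p_{n,N}=\|\cdot\|_{1/n,w_N}$ in the Roumieu case and $p_{n,N}=\|\cdot\|_{N,v_n}$ in the Beurling case. By Theorem \ref{LF}, and since $(\Omega)$ implies that $\V$ is regularly decreasing, it is enough to prove the following three assertions.

\emph{The space $E$ is boundedly stable, provided in the Beurling case that $\V$ is regularly decreasing.} In the Roumieu case, for $n<m<k$ choose $\theta\in(0,1)$ with $m=n^{1-\theta}k^\theta$. Then $p_{m,N}\le p_{n,N}^{1-\theta}p_{k,N}^\theta$ by \eqref{interp}. In the Beurling case, given $n$, take $m$ as in the definition of regular decrease and let $k>m$. On the set $\{v_m\ge\varepsilon v_n\}$ we have $v_m\le v_n\le C_\varepsilon v_k$. Hence $p_{m,N}\le\varepsilon p_{n,N}+C_\varepsilon p_{k,N}$ for every $\varepsilon>0$. Applied to differences, either inequality shows that $E_m$ and $E_k$ induce the same topology on bounded subsets of $E_n$.

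\emph{{\rm(i)} implies {\rm(v)}.} In the Roumieu case take $N$ from $(DN)$ and $m=n+1$. Given $k>m$ and $L$, choose $\theta$ with $m=n^{1-\theta}k^\theta$ and then $K$ from \eqref{DN}. In the Beurling case take $m$ from $(\Omega)$ and $N=1$. Given $k>m$ and $L$, choose $\theta$ from $(\Omega)$ and then $K\ge L^{1/\theta}$. In both cases \eqref{interp} is the inequality required in $(wQ)$.

\emph{{\rm(v)} implies {\rm(i)} under {\rm(H1)} or {\rm(H2)}.} In the Roumieu case, $(wQ)$ with $n=1$ provides $m$ and $N$. Fix $k\ge2Hm$ and $N'$ with $(w_N,w_{N'})$ linked. Given $L$, take $K$ from $(wQ)$ and $K'\ge N'$ with $(w_K,w_{K'})$ linked. The functions $\varphi_{x,s}$ belong to $E_1$, and Lemma \ref{test} gives
\[
w_Le^{M(s/m)}\le C\big(w_{K'}e^{M(2s/k)}+w_{N'}e^{M(2s)}\big).
\]
By Lemma \ref{opt}, $w_L\le Cw_{K'}^{1-\theta}w_{N'}^\theta$ with $\theta$ independent of $L$. This is \eqref{DN} for $N'$ and the exponent $1-\theta$, so $(DN)$ holds.

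In the Beurling case, given $n'$, choose $n\ge n'$ with $(v_n,v_{n'})$ linked, and take $m$ and $N$ from $(wQ)$. Given $k'>m$, choose $k\ge k'$ with $(v_k,v_{k'})$ linked. Fix $L\ge2HN$ and take $K$ from $(wQ)$. The functions $\varphi_{x,s}$ belong to $E_n$, and Lemma \ref{test} gives
\[
v_me^{M(Ls)}\le C\big(v_{n'}e^{M(2Ns)}+v_{k'}e^{M(2Ks)}\big).
\]
By Lemma \ref{opt}, $v_m\le Cv_{n'}^{1-\theta}v_{k'}^\theta$. This is $(\Omega)$.
\end{proof}

\section{The dual spaces}\label{sec-dual}

In this section we assume \eqref{G}. The system $\U$ satisfies \eqref{dec}, and it is $(A_p)$-admissible in the Beurling case and $\{A_p\}$-admissible in the Roumieu case. We write
\[
E=\B^*_\U,\qquad F=\B^*_{\U^\circ},
\]
and $\Sc$ for the Gelfand--Shilov space of the same type. We write $G$ for the space of continuous functions associated with $\U^\circ$. Thus $G$ is the inductive limit of the Banach spaces with norms $\sup|g|/w_N$ if $\U=\W$, and the Fr\'echet space with norms $\sup|g|/v_n$ if $\U=\V$. The inclusion $F\subset G$ is continuous, and by \eqref{adm} at $x=0$ so is $\Sc\subset E$.

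The space $\Sc$ is itself of the form $\B^*_{\U_0}$, with $\U_0=(e^{A(N\cdot)})_N$ in the Beurling case and $\U_0=(e^{A(\cdot/n)})_n$ in the Roumieu case. These systems meet our assumptions, by \eqref{M2} and the inequality $A(x+y)\le A(2x)+A(2y)$. In particular $\Sc$ is regular, by Lemma \ref{FS}. For $f\in\Sc'$ and $\chi\in\Sc$ we put $(f*\chi)(x)=\langle f,T_x\check\chi\rangle$, and we write $*_f$ for the map $\chi\mapsto f*\chi$.

\subsection{Localization}\label{sub-loc}
Fix $\psi\in\Sc^{(M_p)}_{(A_p)}$ with $\int\psi=1$. By \eqref{prod}, a suitable multiple of $|\eta|^2$ will do for any nonzero $\eta\in\Sc^{(M_p)}_{(A_p)}$.

\begin{lemma}\label{recon}
For $\varphi\in E$ the map $x\mapsto\varphi T_x\psi$ is continuous into $\Sc$, and
\begin{equation}\label{formula}
\langle f,\varphi\rangle=\int_{\R^d}\langle f,\varphi T_x\psi\rangle\dx,\qquad f\in E'.
\end{equation}
\end{lemma}

\begin{proof}
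By Lemma \ref{basic}, $x\mapsto T_x\psi$ is continuous into $\Sc^{(M_p)}_{(A_p)}$. By \eqref{cut} with $x=0$, multiplication by $\varphi$ maps this space continuously into $\Sc$.

By \eqref{dec} there is a step $E_m$ such that $\|\varphi\|_{2h,\langle\cdot\rangle^{d+1}v}<\infty$ for each of its norms $\|\cdot\|_{h,v}$. From \eqref{prod} and $\langle x\rangle\le\langle t\rangle\langle t-x\rangle$ we see that $x\mapsto\varphi T_x\psi$ is continuous into $E_m$ and that
\[
\|\varphi T_x\psi\|_{h,v}\le\|\varphi\|_{2h,\langle\cdot\rangle^{d+1}v}\,\|T_x\psi\|_{2h,\langle\cdot\rangle^{-d-1}}\le C\langle x\rangle^{-d-1}.
\]
Hence $\int\varphi T_x\psi\dx$ converges absolutely in $E_m$. Evaluation at points shows that it equals $\varphi$.
\end{proof}

By \eqref{formula}, an element of $E'$ is determined by its restriction to $\Sc$. We therefore regard $E'$ as a subspace of $\Sc'$.

\begin{lemma}\label{lower}
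For each step-bounded set $B\subset E$ there are a bounded set $D\subset\Sc$ and a continuous seminorm $q$ on $G$ such that
\[
\sup_{\varphi\in B}\int_{\R^d}|\langle f,\varphi T_x\psi\rangle|\dx\le\sup_{\chi\in D}q(f*\chi)
\]
for all $f\in\Sc'$ with $f*\Sc\subset G$.
\end{lemma}

\begin{proof}
In the Beurling case put $|\cdot|_j=|\cdot|_{j,j}$. In the Roumieu case, if $B$ is bounded in the $n$th step, put $|\cdot|_j=|\cdot|_{1/(2n),1}$ for all $j$. Define
\[
\varphi_x=\psi T_{-x}\varphi,\qquad \sigma_j(x)=\langle x\rangle^{d+1}\sup_{\varphi\in B}|\varphi_x|_j .
\]
We find constants $c_j>0$ and a function $\rho\ge0$ such that $\sigma_j\le c_j\rho$ for all $j$ and $q(g)=\sup\rho|g|$ is a continuous seminorm on $G$.

If $\U=\V$, then \eqref{cut} and \eqref{dec} give an $m$ such that every $v_m\sigma_j$ is bounded, and we take $\rho=1/v_m$. If $\U=\W$, they show that every $w_N\sigma_j$ is bounded, and we take
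\[
c_j=1+\sup w_j\sigma_j,\qquad \rho=\sup_j\sigma_j/c_j .
\]
Since $w_N\sigma_j/c_j\le1$ for $j\ge N$, each $w_N\rho$ is bounded. So $q$ is continuous on each step of $G$, and hence on $G$.

The set $D=\{\chi:|\chi|_j\le c_j\text{ for all }j\}$ is bounded in $\Sc$, and $\check\varphi_x\in\langle x\rangle^{-d-1}\rho(x)D$ for $\varphi\in B$. As $\varphi T_x\psi=T_x\varphi_x$, we get
\[
|\langle f,\varphi T_x\psi\rangle|=|(f*\check\varphi_x)(x)|\le\langle x\rangle^{-d-1}\sup_{\chi\in D}q(f*\chi).
\]
Integrate and absorb the constant into $q$.
\end{proof}

\subsection{Convolution averages}
The next lemma is the estimate in the opposite direction.

\begin{lemma}\label{upper}
The assignment $f\mapsto *_f$ maps $(E',bs)$ continuously into $L_b(\Sc,F)$.
\end{lemma}

\begin{proof}
Let $D\subset\Sc$ be bounded and let $p$ be a continuous seminorm on $F$. Since $\Sc$ is bornological, it suffices to show that $f*D\subset F$ for $f\in E'$ and that $P(f)=\sup_{\chi\in D}p(f*\chi)$ is finite and $bs$-continuous.

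In the Beurling case put $I=(0,\infty)$. In the Roumieu case, $D$ is bounded for $|\cdot|_{H/n_0,\lambda_0}$ with some integer $n_0$ and some $\lambda_0>0$, and we put $I=\{1/n_0\}$. Let $X_v$ be the Fr\'echet space with the norms $\|\cdot\|_{h,v}$, $h\in I$. Write $v\prec w$ if \eqref{adm} holds, with $\lambda=\lambda_0$ in the Roumieu case. If $v\prec w$ and $h\in I$, then by \eqref{transl} the set
\[
R(h,w)=\Big\{\frac{h^{|\alpha|}T_x\partial^\alpha\check\chi}{M_\alpha\,w(x)}:\ \chi\in D,\ \alpha\in\N^d,\ x\in\R^d\Big\}
\]
is bounded in $X_v$. (For the norm with parameter $h'\in I$, apply \eqref{transl} with $\max(h,h')$.) By the last part of Lemma \ref{basic}, $x\mapsto T_x\check\chi$ is smooth into $X_v$. So for a functional $f$ that is continuous on $X_v$, or on $\varprojlim_NX_{w_N}$ when $\U=\W$, the functions $f*\chi$, $\chi\in D$, are smooth, and
\begin{equation}\label{sup}
\sup_{\chi\in D}\|f*\chi\|_{h,1/w}=\sup_{\varphi\in R(h,w)}|\langle f,\varphi\rangle| .
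\end{equation}

Let $\U=\V$. For each $n$ there is $m$ with $v_m\prec v_n$, so $R(h,v_n)$ is step-bounded in $E$. The norms $\|\cdot\|_{h,1/v_n}$, $h\in I$, $n\ge1$, define a step of $F$, and on that step $p$ is dominated by a multiple of one of them. Thus \eqref{sup} proves the claim.

Let $\U=\W$. Then $X=\varprojlim_NX_{w_N}$ is a step of $E$. By Lemma \ref{FS} it lies in an $(FS)$-space $Y$ that lies in a step of $E$. Let $Q\subset Y'_b$ be bounded. It is equicontinuous, so on $X$ its elements are dominated by a fixed multiple of some $\|\cdot\|_{h',w_N}$ with $h'\in I$. Choose $L$ with $w_N\prec w_L$. The sets $R(h,w_L)$, $h\in I$, lie in $X$ and are bounded in $X_{w_N}$. By \eqref{sup}, $Q*D$ is bounded in $X_{1/w_L}$, and hence in $F$. So $P$ is a seminorm on $Y'_b$ that is bounded on bounded sets. It is continuous because the $(DFS)$-space $Y'_b$ is bornological. Finally, the restriction map $(E',bs)\to Y'_b$ is continuous.
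\end{proof}

\begin{theorem}\label{conv}
For $f\in\Sc'$ the following are equivalent:
\begin{itemize}
\item[(i)] $f\in E'$;
\item[(ii)] $f*\Sc\subset G$;
\item[(iii)] $*_f$ maps $\Sc$ continuously into $G$;
\item[(iv)] $f*\Sc\subset F$;
\item[(v)] $*_f$ maps $\Sc$ continuously into $F$.
\end{itemize}
The topologies induced on $E'$ by $L_b(\Sc,F)$ and by $L_b(\Sc,G)$ through $f\mapsto*_f$ both equal $bs$. For $E=\B^{(M_p)}_\W$ and $E=\B^{\{M_p\}}_\V$ this is the strong topology.
\end{theorem}

\begin{proof}
Lemma \ref{upper} gives (i)$\Rightarrow$(v), and (v)$\Rightarrow$(iv)$\Rightarrow$(ii) is trivial. The closed graph theorem gives (ii)$\Rightarrow$(iii), since $\chi\mapsto(f*\chi)(x)$ is continuous for each $x$. Assume (iii). By Lemma \ref{lower}, the right-hand side of \eqref{formula} defines a linear functional on $E$ that is bounded on step-bounded sets, and hence continuous. It agrees with $f$ on $\Sc$, by Lemma \ref{recon} applied to $\Sc$ in place of $E$. This proves (i).

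By Lemma \ref{upper}, $bs$ is finer than the topology induced by $L_b(\Sc,F)$, which is finer than the one induced by $L_b(\Sc,G)$. The latter is finer than $bs$ by \eqref{formula} and Lemma \ref{lower}. The last assertion holds because these two spaces are regular, by Lemma \ref{FS}.
\end{proof}

\subsection{Ultrabornologicity}
We give $E'$ the topology described in Theorem \ref{conv}. We can now prove the main theorem.

\begin{theorem}\label{main}
Let $E=\B^{\{M_p\}}_\W$ or $E=\B^{(M_p)}_\V$. Then $E'$ is a $(PLS)$-space, and the evaluation map is a topological isomorphism of $E$ onto the strong dual of $E'$. The following are equivalent:
\begin{itemize}
\item[(a)] $E$ has one, and hence all, of the properties {\rm(ii)--(v)} in Theorem \ref{complete};
\item[(b)] $E'$ is ultrabornological;
\item[(c)] $E'$ is barrelled;
\item[(d)] the topology of $E'$ is the strong topology $b(E',E)$.
\end{itemize}
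They hold if $\W$ satisfies $(DN)$, respectively if $\V$ satisfies $(\Omega)$. The converse is true whenever $M$ is doubling, and in particular whenever $M_p$ satisfies $(M.3)$.
\end{theorem}

\begin{proof}
By Lemma \ref{FS}, $E=\varinjlim Y_n$ for a sequence of $(FS)$-spaces interlaced with the steps of $E$. The topology of $E'$ is $bs$, so $E'=\varprojlim(Y_n)'_b$ is a $(PLS)$-space. Moreover, $bs$ is the topology of uniform convergence on the absolutely convex compact subsets of the spaces $Y_n$. By the Mackey--Arens theorem, the dual of $E'$ is therefore $E$. Since $E$ is barrelled, the bounded subsets of $E'$ are exactly the equicontinuous ones. So the strong topology on the dual of $E'$ is the original topology of $E$.

Properties (ii)--(v) of Theorem \ref{complete} are equivalent here, because \eqref{dec} makes $\V$ regularly decreasing. If they hold, then $E$ is regular, so $E'$ is the strong dual of $E$. As $E$ is also a complete Schwartz space, (b) follows. The implication (b)$\Rightarrow$(c) is trivial. A barrelled space carries the strong topology with respect to its dual, which gives (c)$\Rightarrow$(d). Assume (d), and let $B\subset E$ be bounded. Then $B^\circ\supset K^\circ$ for an absolutely convex compact subset $K$ of some $Y_n$. The bipolar theorem gives $B\subset K^{\circ\circ}=K$. So $E$ is regular, which is (a).

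The last two assertions follow from Theorem \ref{complete}, since (H2) holds when $M$ is doubling.
\end{proof}

We end with the convolutor spaces $\{f\in\Sc':f*\Sc\subset\Sc\}$, topologized as subspaces of $L_b(\Sc,\Sc)$. The next result contains \cite[Cors.~4.30, 4.31]{DV}. For the corresponding statement about multiplier spaces defined by weight functions, see \cite[Thm.~1.3]{DN2}.

\begin{corollary}
Assume \eqref{G}. The convolutor space of $\Sc^{(M_p)}_{(A_p)}$ is ultrabornological if $A$ is doubling. If $M$ is doubling, then this condition is also necessary, and the convolutor space of $\Sc^{\{M_p\}}_{\{A_p\}}$ is not barrelled.
\end{corollary}

\begin{proof}
Take $\U=\U_0^\circ$. Then $F=\Sc$, and by Theorem \ref{conv} the convolutor space is $E'$. We apply Theorem \ref{main}.

In the Beurling case $v_n=e^{-A(n\cdot)}$, and the inequality in $(\Omega)$ reads
\[
(1-\theta)A(nt)+\theta A(kt)\le A(mt)+C .
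\]
With $k=2m$ it implies that $A$ is doubling. Conversely, if $A$ is doubling, it holds for $m>Hn$ and small $\theta$, by \eqref{M2}.

In the Roumieu case $w_N=e^{-A(\cdot/N)}$. Condition $(DN)$ would give $A(t/N)\le2A(t/L)+C_L$ for some $N$ and all $L$. But \eqref{M2} gives $4A(t/L)\le A(t/N)+C$ for $L\ge H^2N$. Then $A$ would be bounded, which is false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~A.~Albanese, C.~Mele, \emph{On the space $\mathcal{O}_{C,\omega}(\R^N)$ and its dual}, Note Mat. \textbf{43} (2023), 1--14.

\bibitem{BMM} J.~Bonet, R.~Meise, S.~N.~Melikhov, \emph{A comparison of two different ways to define classes of ultradifferentiable functions}, Bull. Belg. Math. Soc. Simon Stevin \textbf{14} (2007), 425--444.

\bibitem{DN1} A.~Debrouwere, L.~Neyt, \emph{Weighted $(PLB)$-spaces of ultradifferentiable functions and multiplier spaces}, arXiv:2010.02606.

\bibitem{DN2} A.~Debrouwere, L.~Neyt, \emph{A note on the barrelledness of weighted $(PLB)$-spaces of ultradifferentiable functions}, arXiv:2206.10252.

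\bibitem{DV} A.~Debrouwere, J.~Vindas, \emph{On weighted inductive limits of spaces of ultradifferentiable functions and their duals}, Math. Nachr. \textbf{292} (2019), 573--602; arXiv:1710.03731.

\bibitem{DV2} A.~Debrouwere, J.~Vindas, \emph{Topological properties of convolutor spaces via the short-time Fourier transform}, Trans. Amer. Math. Soc. \textbf{374} (2021), 829--861; arXiv:1801.09246.

\bibitem{Gro} A.~Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{Hor} J.~Horv\'ath, \emph{Topological vector spaces and distributions}, Vol.~I, Addison-Wesley, 1966.

\bibitem{Kom} H.~Komatsu, \emph{Ultradistributions I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{KO} M.~Kunzinger, N.~Ortner, \emph{On the completeness of the space $\mathcal{O}_C$}, arXiv:2408.11944.

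\bibitem{LW} J.~Larcher, J.~Wengenroth, \emph{A new proof for the bornologicity of the space of slowly increasing functions}, arXiv:1406.0411.

\bibitem{MV} R.~Meise, D.~Vogt, \emph{Introduction to functional analysis}, Clarendon Press, Oxford, 1997.

\bibitem{Sol} M.~A.~Soloviev, \emph{Inclusion theorems for the Moyal multiplier algebras of generalized Gelfand--Shilov spaces}, arXiv:2007.13627.

\bibitem{Vogt87} D.~Vogt, \emph{On the functors $\operatorname{Ext}^1(E,F)$ for Fr\'echet spaces}, Studia Math. \textbf{85} (1987), 163--197.

\bibitem{Vogt92} D.~Vogt, \emph{Regularity properties of $(LF)$-spaces}, in: Progress in functional analysis, North-Holland Math. Stud. \textbf{170}, 1992, 57--84.

\bibitem{Wen} J.~Wengenroth, \emph{Derived functors in functional analysis}, Lecture Notes in Math. \textbf{1810}, Springer, 2003.

\end{thebibliography}
\end{document}
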